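\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\cone}{\mathsf{cone}}
\DeclareMathOperator{\inte}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\bfseries Exit Paths and Face Categories\\ of Stellar Stratified Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
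 We show that the classifying space $BC$ of every acyclic topologically
 enriched category $C$ is a conically stratified stellar complex with face
 category $C$, and that its exit paths form a quasi-category equivalent to
 $C$. This removes all finiteness and compactness hypotheses from two theorems
 of Tamaki and Tanaka and proves the equivalence they conjectured. The
 equivalence extends to a large class of spaces with non-closed cells, but it
 fails for general cylindrically normal stellar stratified spaces. By the same
 method, every small $\infty$-category with a conservative functor to a poset
 is the exit-path category of a conically stratified compactly generated space.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

Let $C$ be an acyclic topological category with a discrete space of objects.
Tamaki and Tanaka \cite[Theorem 1.5]{TT} gave $BC$ the structure of a
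\emph{cylindrically normal stellar stratified space} (CNSSS) whose face
category is $C$. They assumed that the morphism spaces are compact Hausdorff
and that each object has finitely many objects below it. If each object also
has finitely many objects above it, they proved that $BC$ is conically
stratified, so that its exit paths form a quasi-category $\Exit(BC)$
\cite[Theorem 1.6]{TT}. Their work leads to three questions.

\begin{question}
 \label{q:hypotheses}
 Which of these hypotheses on $C$ are needed?
\end{question}

\begin{question}[{\cite[Question 1.2]{TT}}]
 \label{q:exit}
 For a CNSSS $X$, is $\Exit(X)$ a quasi-category equivalent to the face
 category $C(X)$?
\end{question}

\begin{question}
 \label{q:realize}
 Which $\infty$-categories are exit-path categories of conically stratified
 spaces?
\end{question}

We work with compactly generated spaces throughout. The answer to Question
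\ref{q:hypotheses} is that none of the three hypotheses is needed, and that
$\Exit(BC)$ can always be identified.

\begin{theorem}
 \label{thm:BC}
 Let $C$ be any acyclic top-enriched category, and give $BC$ the unstable
 stratification.
 \begin{enumerate}
  \item $BC$ is a cylindrically normal stellar complex with face category $C$.
  \item $BC$ is conically stratified in the sense of \cite{TT}.
  \item $\Exit(BC)$ is a quasi-category, naturally equivalent to $C$ as an
        $\infty$-category.
 \end{enumerate}
\end{theorem}

An affirmative answer to Question \ref{q:exit} is conjectured in
\cite[\S5]{TT} for cylindrically normal CW stellar complexes, whose face
categories have compact Hausdorff morphism spaces in
\cite[Theorem 1.10]{TT}. The conjecture follows.

\begin{corollary}
 \label{cor:conjecture}
 Let $X$ be a cylindrically normal CW stellar complex with compact parameter
 spaces, for example any cylindrically normal CW complex. Then $\Exit(X)$ is a
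 quasi-category equivalent to $C(X)$.
\end{corollary}

Theorem \ref{thm:BC} also applies to the flow category $C(f)$ of a discrete
Morse function on a finite regular CW complex \cite{NTT}: the exit-path
category of the stratification of $B^2C(f)$ in \cite[Theorem 1.8]{TT} is the
topological category $BC(f)$.

The cells of a general CNSSS may lack parts of their boundaries, and then the
space is not the classifying space of its face category. We call a CNSSS
\emph{tame} if its cells satisfy a neighborhood retraction condition (T1) and a
boundedness condition (T2); see Definition \ref{def:tame}.

\begin{theorem}
 \label{thm:tame}
 If $X$ is a tame CNSSS, then $\Exit(X)$ is a quasi-category equivalent to
 $C(X)$. The following are tame:
 \begin{enumerate}
  \item $BC$, for every acyclic top-enriched category $C$;
  \item every CNSSS whose cells $D_\lambda$ are ANRs and whose parameter
        spaces are compact ANRs. The condition on $D_\lambda$ is automatic for
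        cellular stratified spaces.
 \end{enumerate}
\end{theorem}

It is suggested in \cite[\S5]{TT} that a polyhedral structure should make
$\Exit(X)$ a quasi-category when the cells are not closed. Part 2 covers
polyhedral cells with compact polyhedral parameter spaces, and it requires
neither piecewise linear maps nor the CW condition. In full generality,
however, the answer to Question \ref{q:exit} is negative, and neither half of
tameness can be omitted.

\begin{theorem}
 \label{thm:counter}
 \hspace*{\fill}
 \begin{enumerate}
  \item There is a CNSSS $X$ with two strata and parameter space a closed
        interval, satisfying (T2), such that $\Exit(X)$ is a quasi-category
        not equivalent to $C(X)$.
  \item There is a cylindrically normal stellar complex $X$ with three strata
        and a piecewise linear cylindrical structure, satisfying (T1), such
        that $\Exit(X)$ is not a quasi-category.
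 \end{enumerate}
\end{theorem}

In particular, compactness cannot be dropped from Corollary
\ref{cor:conjecture}. Finally, by allowing automorphisms and using a coarser
topology, we answer Question \ref{q:realize}.

\begin{theorem}
 \label{thm:realize}
 Let $\mathcal{C}$ be a small $\infty$-category with a conservative functor to
 a poset $P$. There is a compactly generated space $X$, conically stratified
 over $P$ with respect to Lurie's teardrop cones, such that $\Exit(X)$ is a
 quasi-category equivalent to $\mathcal{C}$ over $P$.
\end{theorem}

The hypothesis is necessary, since every exit-path category is conservative
over its poset.

Let us compare these results with earlier work. Lurie \cite[\S A.6]{HA}
identified the exit-path category of a simplicial complex with its face poset.
Lejay \cite[Theorem 4.5]{Lejay} extended the quasi-category statement of
\cite{TT} to locally countable cylindrically normal CW complexes. Haya
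Enriquez \cite{Haya} proved that the realization of a locally finite
simplicial set is conically stratified by its simplices, and obtained a
colimit formula for its exit-path category in the finite case. The closest
comparison theorem is due to Fourel \cite{Fourel}, who identified the flow
category of a Morse--Smale pair on a closed manifold with the exit-path
category of the stratification by stable manifolds, and who also formulates
his argument for what he calls stratified categories. As for Theorem
\ref{thm:realize}, the stratified homotopy hypothesis of Haine \cite{Haine}
and Waas \cite[Theorem B$'$]{Waas} realizes $\mathcal{C}$ by a stratified cell
complex whose exit paths form a quasi-category. What we add is conicality.

We do not deduce the quasi-category property from conicality. Instead we fill
horns by means of spaces of \emph{collars}, which are variants of Quinn's
homotopy links \cite{Quinn} and of the generalized homotopy links studied in
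\cite{DW}. For metrizable spaces, a criterion in terms of pairwise homotopy
links is given by Waas \cite[Theorem C]{Waas}. Our spaces are often not
metrizable.

The sections are arranged as follows.
\begin{itemize}
 \item \S\ref{recollections} fixes conventions and definitions.
 \item \S\ref{tame} introduces tameness and establishes the point-set
       properties of $BC$.
 \item \S\ref{exit} computes exit-path categories and completes the proofs.
 \item \S\ref{remarks} comments on the scope of the results.
\end{itemize}

\section{Recollections}
\label{recollections}

\subsection{Spaces and Cones}

Apart from posets, which carry the Alexandroff topology, all spaces are
compactly generated and weakly Hausdorff. Products, subspaces and mapping
spaces are formed in that category, and ``compact'' means compact Hausdorff.
We use the following standard facts \cite{Strickland}. A product of two
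quotient maps is a quotient map. So is the restriction of a quotient map over
an open or a closed set. The image of a compact space is compact and closed.
ANRs are metrizable, and $I=[0,1]$.

A \emph{stratified space} is a continuous map $\pi:X\to P$ to a poset. We
write $e_\lambda=\pi^{-1}(\lambda)$ and
$X_{\le\lambda}=\pi^{-1}(P_{\le\lambda})$; the latter is closed.

The cone $\cone(S)$ is the quotient of $(S\times I)\amalg\{*\}$ identifying
$S\times\{1\}$ with the apex $*$. The open cone $\cone^\circ(S)$ is the
complement of $S=S\times\{0\}$. Following \cite{TT}, $X$ is \emph{conically
stratified} if each point of each $e_\lambda$ has an open neighborhood
isomorphic over $P$ to $Z\times\cone^\circ(L)$, where $Z$ is a space, $L$ is
stratified over $P_{>\lambda}$, and the apex lies over $\lambda$. Lurie
\cite[\S A.5]{HA} uses instead the \emph{teardrop} topology on the cone, in
which the sets $\{*\}\cup L\times(1-\varepsilon,1)$ form a neighborhood base
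of the apex. The two topologies agree for compact $L$.

\subsection{Exit Paths and Nerves}

An \emph{exit simplex} of $X$ is a map $\sigma:\Delta^n\to X$ from the
geometric simplex such that $\pi\sigma(t)=\lambda_{\max\{i\mid t_i>0\}}$ for
some $\lambda_0\le\dots\le\lambda_n$. Exit simplices form a simplicial set
$\Exit(X)$. They also form a simplicial space $W(X)$, where $W_n(X)$ is the
disjoint union over $\lambda_0\le\dots\le\lambda_n$ of subspaces of
$\mathrm{Map}(\Delta^n,X)$; compare \cite{AFR}.

A \emph{top-enriched category} $C$ has a set of objects and spaces of
morphisms. Its nerve is a simplicial space $N(C)$, and $BC=|N(C)|$. It is
\emph{acyclic} if all endomorphisms are identities and the relation
$x\le y\Leftrightarrow C(x,y)\ne\emptyset$ is a partial order.

Equivalences between $C$ and $\Exit(X)$ will be obtained from the following
standard statement.

\begin{lemma}
 \label{lem:Segal}
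 Suppose $\Exit(X)$ is a quasi-category. Then
 $W_1(X)\to W_0(X)\times W_0(X)$ is a Serre fibration whose fibers are the
 mapping spaces of $\Exit(X)$. A map of simplicial spaces $j:N(C)\to W(X)$
 induces an equivalence of $\infty$-categories $C\simeq\Exit(X)$ if the points
 $j(x)$ meet every path component of every stratum, and each $C(x,y)$ maps by a
 weak equivalence to the fiber over $(j(x),j(y))$.
\end{lemma}

\begin{proof}
 The invertible edges of $\Exit(X)$ are the paths inside a stratum. Thus
 $\Sing\,W_n(X)$ is the largest Kan complex in
 $\mathrm{Fun}(\Delta[n],\Exit(X))$, and $\Sing\,W(X)$ is the complete Segal
 space associated with $\Exit(X)$ \cite[\S4]{JT}. The Segal category
 $\Sing\,N(C)$ presents $C$ \cite{Bergner}. The conditions say that $j$ is a
 Dwyer--Kan equivalence, so \cite[Theorem 7.7]{Rezk} applies.
\end{proof}

\subsection{Stellar Stratified Spaces}

An \emph{aster} is a subspace $D\subset\cone(S)$ that contains the apex and is
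preserved by the maps
\[
 c_s[y,t]=[y,(1-s)t+s],\qquad s\in I.
\]
Put $\partial D=D\cap S$ and $\inte D=D\setminus\partial D$. Then $c_0$ is the
identity, $c_1$ is constant, and $c_s(D)\subset\inte D$ for $s>0$. The aster
is \emph{thin} if it consists of the apex and the rays through $\partial D$.

\begin{definition}[\cite{Tamaki,TT}]
 \label{def:CNSSS}
 A \emph{CNSSS} is a stratified space $X\to P$ together with
 \begin{enumerate}
  \item an acyclic top-enriched category $C=C(X)$ with poset of objects $P$,
        the \emph{face category}, whose morphism spaces are called
        \emph{parameter spaces};
  \item asters $D_\lambda$ and quotient maps
        $\varphi_\lambda:D_\lambda\to X_{\le\lambda}$ such that
        $\varphi_\lambda^{-1}(e_\lambda)=\inte D_\lambda$ maps
        homeomorphically onto $e_\lambda$;
  \item associative and unital maps $C(\mu,\lambda)\times D_\mu\to D_\lambda$,
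        written $(u,d)\mapsto u\cdot d$, which satisfy
        $\varphi_\lambda(u\cdot d)=\varphi_\mu(d)$ and restrict to
        homeomorphisms
        $C(\mu,\lambda)\times\inte D_\mu\cong\varphi_\lambda^{-1}(e_\mu)$.
 \end{enumerate}
 It is a \emph{stellar complex} if all $D_\lambda$ are thin. It is
 \emph{cellular} if each $D_\lambda$ lies between an open Euclidean ball and
 its closure. It is \emph{CW} if each $P_{\le\lambda}$ is finite and $X$ has
 the weak topology with respect to the $X_{\le\lambda}$.
\end{definition}

We identify $e_\lambda$ with $\inte D_\lambda$. It is contractible and dense
in $X_{\le\lambda}$, so $\pi$ is open, as required in \cite{TT}. The
definitions in \cite{Tamaki,TT} also carry auxiliary stratifications of the
cells, with differing conventions. We omit these and stratify $D_\lambda$ by
$\pi\varphi_\lambda$. Parameter spaces may be disconnected, as in the first
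example of \cite{TT}.

We recall Tamaki's map $\iota:BC(X)\to X$ \cite[Theorem 5.16]{Tamaki}. For
nonidentity morphisms $u_i:\lambda_{i-1}\to\lambda_i$ and $t\in\Delta^n$, let
$d(u_1,\dots,u_n;t)\in D_{\lambda_n}$ be the apex if $t_n=1$, and otherwise
\begin{equation}
 \label{eq:d}
 d(u_1,\dots,u_n;t)=c_{t_n}\Bigl(u_n\cdot
 d\Bigl(u_1,\dots,u_{n-1};\frac{(t_0,\dots,t_{n-1})}{1-t_n}\Bigr)\Bigr).
\end{equation}
This is continuous because $\Delta^n$ is a quotient of $\Delta^{n-1}\times I$.
By condition 3, the maps $\varphi_{\lambda_n}d$ are compatible with faces, and
they define $\iota$. Each simplex of $BC(X)$ is sent to an exit simplex, so we
obtain a map of simplicial spaces
\begin{equation}
 \label{eq:j}
 j:N(C(X))\longrightarrow W(X).
\end{equation}

\section{Tame Stellar Stratified Spaces}
\label{tame}

\subsection{Tameness}

Call a subset $A$ of a space $D$ \emph{bounded} if every sequence in $A$ has a
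subsequence contained in a compact subspace of $D$. A map is bounded if its
image is. Finite products of bounded sets are bounded, and so are their images
under maps defined on the ambient spaces.

\begin{lemma}
 \label{lem:bounded}
 If $X$ is a CNSSS and $T\subset X$ is compact, then $T\cap e_\lambda$ is
 bounded in $D_\lambda$.
\end{lemma}

\begin{proof}
 Suppose a sequence $d_i$ in $T\cap e_\lambda$ has no subsequence in a compact
 subspace of $D_\lambda$. Then $\{d_i\}$ is infinite and meets each compact
 subspace in a finite set, so all its subsets are closed in $D_\lambda$. They
 are saturated for $\varphi_\lambda$, hence closed in $X$. But $T$ has no
 infinite closed discrete subset.
\end{proof}

\begin{definition}
 \label{def:tame}
 For $\mu<\lambda$, put $Z=\varphi_\lambda^{-1}(e_\mu)$ and
 $Y=\varphi_\lambda^{-1}(X_{\le\mu})$, and let
 $p:Z\cong C(\mu,\lambda)\times e_\mu\to C(\mu,\lambda)$ be the projection.
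 A CNSSS is \emph{tame} if the following hold for all $\mu<\lambda$.
 \begin{description}
  \item[(T1)] There are an open set $U\subset D_\lambda$ containing $Z$ and a
        homotopy $H:(U\cup Y)\times I\to D_\lambda$, stationary on $Y$, such
        that $H_0$ is the inclusion and $H_1(U)\subset Z$.
  \item[(T2)] For every compact $T\subset D_\lambda$, the set $p(T\cap Z)$ is
        bounded in $C(\mu,\lambda)$.
 \end{description}
\end{definition}

The homotopy is not required to preserve strata. Condition (T2) implies the
same statement for bounded $T$, and it is automatic for compact parameter
spaces.

\begin{proposition}
 \label{prop:ANR}
 If all cells $D_\lambda$ and all parameter spaces are ANRs, then (T1) holds.
\end{proposition}

\begin{proof}
 The set $Y\setminus Z$ is closed, so its complement $O$ in $D_\lambda$ is an
 ANR. The space $Z\cong C(\mu,\lambda)\times\inte D_\mu$ is an ANR closed in
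 $O$, hence a strong neighborhood deformation retract \cite[Chapter IV]{Hu}.
 That is, there are an open neighborhood $U'$ of $Z$ in $O$ and a homotopy
 $H:U'\times I\to O$, stationary on $Z$, from the inclusion to a map into $Z$.
 Choose a metric and put
 \[
  U=\{d\in U'\mid \diam H(\{d\}\times I)<\dist(d,Y\setminus Z)\}.
 \]
 This is open and contains $Z$. The inequality ensures that $H|_{U\times I}$
 extends continuously by the stationary homotopy on $Y\setminus Z$.
\end{proof}

\begin{remark}
 \label{rem:ANR}
 A set between an open Euclidean ball and its closure is convex, hence an ANR.
 A union of open cells of a finite polyhedral complex is finite dimensional
 and locally contractible, hence also an ANR. See \cite{Hu} for both facts.
\end{remark}

\subsection{Classifying Spaces}

Let $C$ be an acyclic top-enriched category with poset of objects $P$. For a
chain $\alpha=\{x_0<\dots<x_k\}$, put $C_\alpha=\prod_iC(x_{i-1},x_i)$ and let
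$\Delta^\alpha$ be the simplex with vertex set $\alpha$. Then $BC$ is the
quotient of $\coprod_\alpha C_\alpha\times\Delta^\alpha$ obtained by
forgetting vertices of weight zero. A point consists of weights
$t=(t_x)_{x\in P}$ of sum $1$, supported on a finite chain, and of morphisms
$u_{xy}$ for $x<y$ in $\supp t$, with $u_{yz}u_{xy}=u_{xz}$. The
\emph{unstable stratification} sends this point to $\max\supp t$. The
functions $t_x$ and $t_{\le x}=\sum_{y\le x}t_y$ are continuous, and hence so
is the stratification.

As in \cite{TT}, let $D_\lambda=B(C\downarrow\lambda)$. It is the quotient of
$\coprod_{\max\alpha=\lambda}C_\alpha\times\Delta^\alpha$ in which vertices of
weight zero \emph{other than $\lambda$} are forgotten. Since $-\times I$
preserves quotients, $D_\lambda$ is the cone on $\{t_\lambda=0\}$, with cone
coordinate $t_\lambda$. Let $\varphi_\lambda:D_\lambda\to BC_{\le\lambda}$ be
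the evident map. For $\mu<\lambda$, define $u\cdot d$ by appending
$u:\mu\to\lambda$ to the chain of $d$ and giving $\lambda$ weight zero.

\begin{proposition}
 \label{prop:BC}
 These data make $BC$ a tame cylindrically normal stellar complex with face
 category $C$.
\end{proposition}

\begin{proof}
 We first show that the surjection $\varphi_\lambda$ is a quotient map. Let
 $A\subset BC_{\le\lambda}$ have closed preimage in $D_\lambda$. It suffices
 to show that its preimage $A_\alpha$ in $C_\alpha\times\Delta^\alpha$ is
 closed for every chain $\alpha\subset P_{\le\lambda}$. This is clear if
 $\max\alpha=\lambda$. Otherwise choose any $u:\max\alpha\to\lambda$. Appending
 $u$ is a map $C_\alpha\times\Delta^\alpha\to D_\lambda$ that pulls
 $\varphi_\lambda^{-1}(A)$ back to $A_\alpha$. Thus $\varphi_\lambda$ is a
 quotient map. Over the open subset $e_\lambda$ it is bijective, hence a
 homeomorphism.

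 The maps $(u,d)\mapsto u\cdot d$ are continuous because products preserve
 quotients, and they are associative. The coordinate $u_{\mu\lambda}$ is
 continuous on the open set $U=\{t_\mu>0\}\subset D_\lambda$. Hence
 $(u_{\mu\lambda},\varphi_\lambda)$ is a continuous inverse to
 $C(\mu,\lambda)\times e_\mu\to Z$. This verifies Definition \ref{def:CNSSS}.

 For (T1), note that $Y=\{t_{\le\mu}=1\}$ and $Z=U\cap Y$. Let $H_\theta$
 multiply the weights $t_y$ with $y\not\le\mu$ by $1-\theta$ and then
 normalize. This homotopy is continuous on the open set $\{t_{\le\mu}>0\}$,
 which contains $U\cup Y$, and it has the required properties.

 For (T2), let $d_i\in T\cap Z$ with $T$ compact. Suppose that each compact
 subspace of $C(\mu,\lambda)$ contains $p(d_i)=u_{\mu\lambda}(d_i)$ for only
 finitely many $i$. Let $T'\subset C_\alpha$ be compact. If $\mu\notin\alpha$,
 the image of $T'\times\Delta^\alpha$ in $D_\lambda$ contains no $d_i$. If
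 $\mu\in\alpha$, it contains finitely many, because the composition map
 $C_\alpha\to C(\mu,\lambda)$ sends $T'$ to a compact set. So every subset of
 the infinite set $\{d_i\}$ is closed in $D_\lambda$. This contradicts the
 compactness of $T$.
\end{proof}

The charts in the next proof are those of \cite[\S4.2]{TT}. We replace the
compactness argument given there by a comparison of quotient maps.

\begin{proposition}
 \label{prop:conical}
 $BC$ is conically stratified.
\end{proposition}

\begin{proof}
 Let $E_x$ be the interior of the dual cell $B(x\downarrow C)$. It is the open
 cone on a space stratified over $P_{>x}$ by the maximum of the support. Define
 a map from $e_x\times E_x$ to the open set $\{t_x>0\}\supset e_x$ by
 concatenating chains and sending weights $(a,a')$ to
 \[
  t_y=a'_xa_y\quad(y\le x),\qquad t_y=a'_y\quad(y>x).
 \]
 This is a bijection over $P$. It is covered by the homeomorphisms
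 \[
  \bigl(C_\alpha\times\{a\in\Delta^\alpha\mid a_x>0\}\bigr)\times
  \bigl(C_{\alpha'}\times\{a'\in\Delta^{\alpha'}\mid a'_x>0\}\bigr)
  \cong C_{\alpha\cup\alpha'}\times\{t\in\Delta^{\alpha\cup\alpha'}\mid t_x>0\}
 \]
 for $\max\alpha=x=\min\alpha'$. The disjoint unions of the two sides map to
 $e_x\times E_x$ and to $\{t_x>0\}$ by quotient maps. So the bijection is a
 homeomorphism.
\end{proof}

The next statement is from \cite{Tamaki,TT}. We include the argument to show
where compactness enters.

\begin{proposition}
 \label{prop:iota}
 For a cylindrically normal CW stellar complex $X$ with compact parameter
 spaces, $\iota:BC(X)\to X$ is a homeomorphism over $P$.
\end{proposition}

\begin{proof}
 Formula \eqref{eq:d} defines maps $B(C(X)\downarrow\lambda)\to D_\lambda$.
 They are bijective by induction on the size of $P_{\le\lambda}$: on
 boundaries by condition 3 of Definition \ref{def:CNSSS}, and then everywhere
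 by thinness. Thus $\iota$ maps the compact space $BC(X)_{\le\lambda}$
 bijectively, hence homeomorphically, onto $X_{\le\lambda}$. Both spaces have
 the weak topology with respect to these subspaces.
\end{proof}

\section{Exit-Path Categories}
\label{exit}

\subsection{Collars}
\label{collars}

In this subsection $X$ is any stratified space. Fix an exit simplex
$\sigma:\Delta^n\to X$ whose last vertex $v$ maps to $e_\mu$, and fix
$\lambda\ge\mu$. Regard $\Delta^n$ as the face of $\Delta^{n+1}$ opposite to
its last vertex $o$, and let $s$ be the barycentric coordinate of $o$. For a
nonempty subcomplex $K\subset\Delta^n$, let $\widehat K\subset\Delta^{n+1}$ be
the cone on $K$ with apex $o$, and put $K^+=\widehat K\setminus K$. The space
of \emph{collars} on $K$ is
\[
 \Gamma(K)=\Gamma_\lambda(K)=\{\gamma:\widehat K\to X\mid
 \gamma|_K=\sigma|_K,\ \gamma(K^+)\subset e_\lambda\}.
\]
In particular, $\Gamma(v)$ is the space of exit paths from $\sigma(v)$ into
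$e_\lambda$.

\begin{lemma}
 \label{lem:fibration}
 For $K\subset L$, the restriction $\Gamma(L)\to\Gamma(K)$ is a Serre
 fibration.
\end{lemma}

\begin{proof}
 Choose a retraction $(r_1,r_2)$ of $\widehat L\times I$ onto
 $A=\widehat L\times\{0\}\cup\widehat K\times I$. Replace $r_1$ by
 $(1-\delta)r_1+\delta o$, where $\delta=\min\{1,\dist(-,A)\}$. We still have a
 retraction onto $A$, and now $r_1(L^+\times I)\subset L^+$. For $z\in L^+$
 with last coordinate $s$, put
 \[
  R(z,\theta)=\bigl(r_1(z,s\theta),\ \min\{1,r_2(z,s\theta)/s\}\bigr).
 \]
 This retracts $L^+\times I$ onto $A\cap(L^+\times I)$.

 A homotopy lifting problem for a cube $Q$ is a map $\Phi:Q\times A\to X$ such
 that $\Phi(q,z,\theta)$ equals $\sigma(z)$ for $z\in L$ and lies in
 $e_\lambda$ otherwise. Extend it by $\Phi(q,R(z,\theta))$ for $z\in L^+$ and
 by $\sigma(z)$ for $z\in L$. To check continuity, let $z_i\in L^+$ tend to
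 $w\in L$. Then $r_1(z_i,s_i\theta_i)\to w$ for any $\theta_i$. Hence at every
 cluster point of $(q_i,R(z_i,\theta_i))$ in the compact space $Q\times A$,
 the map $\Phi$ has the value $\sigma(w)$.
\end{proof}

Call $K$ \emph{starred} if it is a union of faces containing $v$. In that case
we use the coordinates
\[
 \widehat K\cong\{(w,s)\mid w\in K,\ 0\le s\le w_n\},\qquad
 (z_0,\dots,z_n,s)\longmapsto\bigl((z_0,\dots,z_{n-1},z_n+s),s\bigr),
\]
in which $o=(v,1)$. The set $K^+$ lies over $K^\circ=\{w\in K\mid w_n>0\}$,
and $\sigma(K^\circ)\subset e_\mu$. If $\lambda=\mu$, the homotopy
$\gamma(w,(1-\theta)s)$ therefore contracts $\Gamma(K)$.

\begin{proposition}
 \label{prop:criterion}
 Suppose that $\Gamma_\lambda(K)\to\Gamma_\lambda(v)$ is a weak equivalence
 for every exit simplex $\sigma$, every $\lambda>\mu$ and every starred $K$.
 Then $\Exit(X)$ is a quasi-category.
\end{proposition}

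\begin{proof}
 We have just seen that the hypothesis also holds for $\lambda=\mu$. So every
 restriction between starred subcomplexes is a weak equivalence. We show by
 induction on $n$, for all $\sigma$ and $\lambda$, that
 $\Gamma(\Delta^n)\to\Gamma(\Lambda^n_i)$ is a weak equivalence for
 $0<i\le n$.

 The horn $\Lambda^n_n$ is starred. For $i<n$, write
 $\Lambda^n_i=\Delta^{n-1}\cup B$, where $B$ is the union of the facets of the
 horn containing $v$. Then $\Delta^{n-1}\cap B=\Lambda^{n-1}_i$. Hence
 $\Gamma(\Lambda^n_i)\to\Gamma(B)$ is a pullback of
 $\Gamma(\Delta^{n-1})\to\Gamma(\Lambda^{n-1}_i)$, which is a trivial
 fibration by induction and Lemma \ref{lem:fibration}. As $B$ is starred,
 $\Gamma(\Delta^n)\to\Gamma(B)$ is a weak equivalence. The claim follows by
 two out of three.

 Thus $\Gamma(\Delta^n)\to\Gamma(\Lambda^n_i)$ is a trivial Serre fibration,
 and so it is surjective. An inner horn $\Lambda^{n+1}_i$ in $\Exit(X)$
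 consists of an exit $n$-simplex $\sigma$ and a point of
 $\Gamma_\lambda(\Lambda^n_i)$, for some $\lambda\ge\mu$ and $0<i\le n$. A
 preimage in $\Gamma_\lambda(\Delta^n)$ is a filler.
\end{proof}

Our deformations of collars will be defined only on compact families. The
following lemma shows that this is enough.

\begin{lemma}
 \label{lem:recognition}
 Let $\kappa:F\to\Gamma$ and $\rho:\Omega\to F$ be maps, where
 $\Omega\subset\Gamma\times(0,1]$. Assume that
 \begin{enumerate}
  \item for each compact $T\subset\Gamma$, we have
        $T\times(0,\varepsilon]\subset\Omega$ for some $\varepsilon>0$;
  \item for each compact $T\subset F$ and small $\varepsilon$, the map
        $(f,s)\mapsto\rho(\kappa f,s)$ extends continuously to
        $T\times[0,\varepsilon]$ by $(f,0)\mapsto f$;
  \item every map from a sphere to $\Gamma$ is freely homotopic to one that
        factors through $\kappa$.
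 \end{enumerate}
 Then $\kappa$ is a weak equivalence.
\end{lemma}

\begin{proof}
 By 1 and 2, $\kappa$ is injective on $\pi_0$, and by 3 it is surjective. Let
 $k\ge1$. Send $a:(S^k,*)\to(\Gamma,\kappa f)$ to $\rho(a,\varepsilon)$ for
 small $\varepsilon$, and move the base point to $f$ along
 $s\mapsto\rho(\kappa f,s)$. This defines a homomorphism
 $\rho_*:\pi_k(\Gamma,\kappa f)\to\pi_k(F,f)$ with $\rho_*\kappa_*=1$.
 Suppose $\rho_*[a]$ is trivial, and choose a free homotopy $a\simeq\kappa b$.
 Then $b\simeq\rho(\kappa b,\varepsilon)\simeq\rho(a,\varepsilon)$ is
 null-homotopic. So $a$ is freely null-homotopic, and $[a]$ is trivial. Thus
 $\rho_*$ is injective and $\kappa_*$ is an isomorphism.
\end{proof}

\subsection{The Comparison Theorem}

Now let $X$ be a CNSSS, let $\mu<\lambda$, and let $K$ be starred. A collar
lifts to $D_\lambda$ on $K^+$, but the lift need not converge at $K$. The
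following notion takes the place of convergence. For a compact space $Q$, call
a continuous map $g:Q\times K^+\to D_\lambda$ \emph{admissible} if it is
bounded and
\[
 \varphi_\lambda g(q_i,z_i)\to\sigma(w)\quad
 \text{whenever $z_i\to w\in K$, for arbitrary $q_i\in Q$.}
\]
By the tube lemma, the displayed condition says that $\varphi_\lambda g$
extends continuously by $\sigma$ to $Q\times\widehat K$. By Lemma
\ref{lem:bounded}, maps $Q\to\Gamma(K)$ are exactly the admissible maps with
values in $\inte D_\lambda$. A homotopy is admissible if it is so with
$Q\times I$ in place of $Q$.

\begin{lemma}
 \label{lem:admissible}
 Let $g$ be admissible.
 \begin{enumerate}
  \item If $w\in K$ and $O\supset\varphi_\lambda^{-1}(\sigma(w))$ is open, then
        $g(q,z)\in O$ for all $q$ and all $z$ near $w$.
  \item The homotopy $c_{\theta s}\,g(q,w,s)$ is admissible.
  \item If $U,H$ are as in (T1) and $g$ has values in $U$, the homotopy
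        $H_\theta g$ is admissible.
 \end{enumerate}
 Moreover,
 \begin{enumerate}
  \setcounter{enumi}{3}
  \item for a bounded map $u:Q\times K^+\to C(\mu,\lambda)$ and a map
        $\xi:Q\to\Gamma_\mu(K)$, the map $u\cdot\xi$ is admissible.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $z_i\to w\in K$ and $d_i=g(q_i,z_i)$. After passing to a subsequence, the
 closure $T$ of $\{d_i\}$ is compact. The sequence $\varphi_\lambda(d_i)$
 converges to $\sigma(w)$ in the Hausdorff space
 $\varphi_\lambda(T)\cup\{\sigma(w)\}$. So $(d_i)$ has cluster points, and all
 of them lie in $\varphi_\lambda^{-1}(\sigma(w))\subset Y$. In particular the
 $d_i$ cannot all lie outside $O$, which proves 1.

 The homotopy in 2 is bounded because $c$ is defined on $I\times D_\lambda$.
 The sequence $(\theta_is_i,d_i)$ has a cluster point $(0,d)$ in $I\times T$,
 so $\varphi_\lambda c_{\theta_is_i}(d_i)$ clusters at
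 $\varphi_\lambda(d)=\sigma(w)$. This applies to every subsequence of the
 original sequence, and convergence follows.

 In 3 we have $T\subset U\cup Y$. The points $H(d_i,\theta_i)$ lie in the
 compact set $H(T\times I)$, and $H(d,\theta)=d$ at each cluster point
 $(d,\theta)$. This gives convergence as in 2, and boundedness along sequences
 approaching $K$. If instead $z_i\to z\in K^+$, the values of the homotopy lie
 in the image of the compact space $Q\times I\times\{z,z_1,z_2,\dots\}$.

 In 4, the map $\xi$ is bounded in $D_\mu$ by Lemma \ref{lem:bounded}, and
 $\varphi_\lambda(u\cdot\xi)=\xi$.
\end{proof}

By parts 4 and 2, applied to compact subspaces $Q$ of $C(\mu,\lambda)$, there
is a continuous map
\[
 \kappa:C(\mu,\lambda)\longrightarrow\Gamma(K),\qquad
 \kappa(u)(w,s)=c_s\bigl(u\cdot\sigma(w)\bigr)\quad(s>0).
\]

\begin{proposition}
 \label{prop:key}
 If $X$ is tame, then $\kappa$ is a weak equivalence.
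\end{proposition}

\begin{proof}
 We apply Lemma \ref{lem:recognition} with
 \[
  \Omega=\{(\gamma,s)\mid\gamma(v,s)\in U\},\qquad
  \rho(\gamma,s)=pH_1(\gamma(v,s)).
 \]
 Its first condition follows from Lemma \ref{lem:admissible}(1). The second
 holds because $pH_1c_0(u\cdot\sigma(v))=u$. For the third, let
 $g:Q\times K^+\to\inte D_\lambda$ represent a compact family of collars. We
 deform $g$ by three admissible homotopies.

 First, Lemma \ref{lem:admissible}(1) and a partition of unity give a
 continuous function $\delta:K^\circ\to(0,1]$ such that $g(q,w,s)\in U$
 whenever $s\le\delta(w)$. The homotopy
 \begin{equation}
  \label{eq:shrink}
  g\bigl(q,w,(1-\theta+\theta\delta(w))s\bigr)
 \end{equation}
 only decreases $s$, so it is admissible. It ends at a map $g'$ into $U$.

 Second, $H_\theta g'$ is admissible and ends at a map into $Z$. Write this map
 as $u\cdot\xi$. Then $\xi=\varphi_\lambda H_1g'$ is a family in
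 $\Gamma_\mu(K)$, and $u=pH_1g'$ is bounded by (T2).

 Third, writing $z=(w,s)$, consider
 \[
  u\bigl(q,(1-\theta)z+\theta o\bigr)\cdot\xi\bigl(q,w,(1-\theta)s\bigr).
 \]
 The first factor stays in the image of $u$, and the second is a family in
 $\Gamma_\mu(K)$. So this homotopy is admissible by Lemma
 \ref{lem:admissible}(4). It ends at $u(q,o)\cdot\sigma(w)$.

 Apply $c_s$ to all three homotopies. They remain admissible and now take
 values in $\inte D_\lambda$. They therefore join $c_sg$ to $\kappa(u(-,o))$ in
 $\Gamma(K)$. Finally, $c_{\theta s}g$ joins $g$ to $c_sg$ in $\Gamma(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
 The maps $\kappa$ commute with the restriction $\Gamma(K)\to\Gamma(v)$. By
 Propositions \ref{prop:key} and \ref{prop:criterion}, $\Exit(X)$ is a
 quasi-category.

 We apply Lemma \ref{lem:Segal} to the map \eqref{eq:j}. It sends $\lambda$ to
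 the apex of the contractible stratum $e_\lambda$. Let $\sigma$ be the vertex
 $j(\mu)$. The mapping space from $j(\mu)$ to $j(\lambda)$ is a fiber of the
 endpoint fibration $\Gamma_\lambda(v)\to e_\lambda$, so its inclusion into
 $\Gamma_\lambda(v)$ is a weak equivalence. For $\mu=\lambda$, the space
 $\Gamma_\lambda(v)$ is contractible. For $\mu<\lambda$, formula \eqref{eq:d}
 shows that $j:C(\mu,\lambda)\to\Gamma_\lambda(v)$ is the weak equivalence
 $\kappa$. For $\mu\not\le\lambda$, both mapping spaces are empty. Hence
 $C(X)\simeq\Exit(X)$.

 The two classes of examples are tame by Propositions \ref{prop:BC} and
 \ref{prop:ANR} and Remark \ref{rem:ANR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
 Combine Propositions \ref{prop:BC} and \ref{prop:conical} with Theorem
 \ref{thm:tame}. For $X=BC$ the map $\iota$ is the identity. So $j$ is adjoint
 to the defining maps $N_n(C)\times\Delta^n\to BC$, and it is natural in $C$.
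\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conjecture}]
 Use Proposition \ref{prop:iota} and Theorem \ref{thm:BC}. In a CW complex the
 parameter spaces are compact, being fibers of characteristic maps.
\end{proof}

\subsection{Counterexamples}

The two examples below prove Theorem \ref{thm:counter}.

\begin{example}
 Let $S=J\cup R$ be the closed topologist's sine curve, with
 $J=\{0\}\times[-1,1]$ and $R=\{(x,\sin(1/x))\mid0<x\le1\}$. Let $D_0$ be a
 point and $D_1=J\cup\cone^\circ(S)\subset\cone(S)$. Then $X=D_1/J$ is a CNSSS
 over $\{0<1\}$ with $C(0,1)=J$. It satisfies (T2), and every nonempty
 morphism space of $C(X)$ is contractible.

 In Proposition \ref{prop:criterion}, only constant simplices at the point
 $e_0$ need to be considered. For these, $\Gamma(K)\to\Gamma(v)$ is a homotopy
 equivalence, by the deformation $(w,s)\mapsto((1-\theta)w+\theta v,s)$ of
 $\widehat K$. So $\Exit(X)$ is a quasi-category, and its mapping space from
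 $e_0$ to the apex is weakly equivalent to $\Gamma(v)$.

 Both $s\mapsto[(0,0),s]$ and $s\mapsto[(s,\sin(1/s)),s]$ define points of
 $\Gamma(v)$, since they enter every neighborhood of $J$ as $s\to0$ and stay
 there. Suppose they were joined by a path $\gamma_\theta$. For small $s>0$,
 the path $\theta\mapsto\gamma_\theta(s)$ would avoid the apex, and it would
 project to a path in $S$ from $J$ to $R$. There is no such path. Hence
 $\Gamma(v)$ is not path connected, and $\Exit(X)\not\simeq C(X)$.
\end{example}

\begin{example}
 In the rectangle $S=[0,3]\times I$, put
 \[
  Z_1=(0,3)\times(0,1],\qquad Z_0=\bigl((0,1)\cup\{2\}\bigr)\times\{0\}.
 \]
 Let $D_2$ be the thin aster in the pyramid $\cone(S)$ with boundary
 $Z_0\cup Z_1$. Let $D_1=I$, with apex $1$, and let $D_0$ be a point. Form $X$
 by attaching $D_2$ to $I$ along $(x,t)\mapsto t$, with strata $\{0\}$,
 $(0,1]$ and $\inte D_2$. The attaching map has a section, so $D_2\to X$ is a
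 quotient map. The space $X$ is Hausdorff, as it injects continuously into the
 corresponding quotient of the pyramid.

 Put $C(0,1)=\{*\}$, $C(1,2)=(0,1)$ and $C(0,2)=Z_0$, with composition
 $u\mapsto(u,0)$. The actions on $D_0$ are the inclusions of $\{0\}$ and
 $Z_0$. Define the action $(0,1)\times I\to\partial D_2$ to be the identity on
 $\{u\le1-t/2\}$, which is a neighborhood of $(0,1)\times\{0\}$. It remains to
 map
 \[
  \{1-t/2\le u<1,\ t>0\}\longrightarrow\{1-t/2\le x<3,\ t>0\}.
 \]
 Cut both regions into trapezoids along the lines $t=2^{-k}$, cut the
 trapezoids along corresponding diagonals, and map the triangles affinely. The
 resulting action is piecewise linear, preserves $t$, and restricts to a
 homeomorphism $(0,1)\times(0,1]\cong Z_1$. Thus $X$ is a cylindrically normal
 CW stellar complex. It satisfies (T1) by Proposition \ref{prop:ANR} and
 Remark \ref{rem:ANR}.

 For $x=1/2$ and $x=2$, the triangle in $D_2$ spanned by $(x,0)$, $(x,1)$ and
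 the apex gives an exit $2$-simplex of $X$. The two simplices have the same
 edge $01$. Their edges $12$ are homotopic through exit paths with fixed
 endpoints, by letting $x$ vary. Suppose $\Exit(X)$ were a quasi-category. By
 uniqueness of composites, the edges $02$ would be joined by a path
 $\gamma_\theta$ in the space of exit paths from $e_0$ into $e_2$. Choose
 disjoint open neighborhoods of $(0,1)\times\{0\}$ and $(2,0)$ in $D_2$. By
 Lemma \ref{lem:admissible}(1), for small $s>0$ the path
 $\theta\mapsto\gamma_\theta(s)$ lies in their union. It starts in one and
 ends in the other, a contradiction.
\end{example}

\subsection{Conical Realizations}

We turn to Theorem \ref{thm:realize}. Let $R$ be the set of equivalence
classes of objects of $\mathcal{C}$. By conservativity, every endomorphism in
$\mathcal{C}$ is invertible, the existence of morphisms makes $R$ a poset, and
$R\to P$ is strictly increasing.

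\begin{lemma}
 \label{lem:strict}
 $\mathcal{C}$ is presented by a top-enriched category $C$ with object set $R$
 in which each $G_x=C(x,x)$ is the realization of a simplicial group.
\end{lemma}

\begin{proof}
 We use two results of Dwyer and Kan \cite{DK}. The model category of
 simplicial categories with a fixed object set is left proper. If $M$ is a
 cofibrant simplicial monoid and $\pi_0M$ is a group, then $M\to M[M^{-1}]$ is
 a weak equivalence.

 Present $\mathcal{C}$ by a simplicial category $A$ with object set $R$.
 Choose trivial fibrations $M_x\to A(x,x)$ from cofibrant simplicial monoids.
 Factor $\coprod_xM_x\to A$ by the small object argument, attaching cells only
 to morphism spaces from $x$ to $y$ with $x<y$. These attachments create no
 endomorphisms, so we obtain a cofibration $\coprod_xM_x\to A'$ and a trivial
 fibration $A'\to A$. The pushout of $A'$ along
 $\coprod_xM_x\to\coprod_xM_x[M_x^{-1}]$ is weakly equivalent to $A'$. It is
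 built with the same cells, so its endomorphism monoids are the groups
 $M_x[M_x^{-1}]$. Let $C$ be its realization.
\end{proof}

Let $EG_x\to BG_x$ be the universal bundle, which is a locally trivial
principal bundle \cite[Theorem 8.2]{May}. Points of $EG_x$ are written
$(g_0,\dots,g_k;a)$ with $a\in\Delta^k$. The group acts on the right, and the
projection records the morphisms $g_ig_{i-1}^{-1}$. Let $\eta_*$ be the vertex
$1$, which lies over the base point $*$. For $x<y$, put
\[
 M_{xy}=\bigl(EG_x\times EG_y\times C(x,y)\bigr)\big/
 (\eta g,\eta'h,u)\sim(\eta,\eta',hug^{-1}).
\]
This is a bundle over $BG_x\times BG_y$. There are associative compositions
$M_{yz}\times_{BG_y}M_{xy}\to M_{xz}$ given by
$[\eta',\eta'',u'][\eta,\eta',u]=[\eta,\eta'',u'u]$. With
$F_{xy}=EG_y\times_{G_y}C(x,y)$, an element of $M_{xy}$ over $\beta\in BG_x$
is uniquely of the form $[\eta,f]$ with $f\in F_{xy}$, once a lift $\eta$ of
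$\beta$ is chosen.

\begin{definition}
 A point of $X$ consists of weights $t$ of sum $1$ supported on a finite chain
 in $R$, points $\beta_x\in BG_x$ for $x\in\supp t$, and points
 $m_{xy}\in M_{xy}$ over $(\beta_x,\beta_y)$ for $x<y$ in $\supp t$, such that
 $m_{yz}m_{xy}=m_{xz}$. Take the coarsest topology for which
 $t:X\to\ell^1(R)$ is continuous and $\beta_x$, $m_{xy}$ are continuous on
 their open domains, and pass to the associated compactly generated topology.
 Stratify $X$ over $R$ by $\max\supp t$.
\end{definition}

This topology is modeled on Milnor's topology on joins \cite{Milnor}. A map
into $X$ is continuous exactly when its coordinates are. The space is weakly
Hausdorff, since two maps into it from a compact space differ on an open set.
Write $\mathbf{1}_x$ for the unit weight at $x$. Moving $t$ linearly to
$\mathbf{1}_x$ is a deformation retraction of $e_x$ onto
$\{t_x=1\}\cong BG_x$. On the open set $\{t_{\le x}>0\}$ there is a continuous
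\emph{truncation} $\tau_x$, which keeps the coordinates indexed by $R_{\le x}$
and normalizes the weights.

\begin{lemma}
 \label{lem:teardrop}
 $X$ is conically stratified over $R$ with respect to teardrop cones.
\end{lemma}

\begin{proof}
 Let $O\subset BG_x$ be open, with a section $\zeta:O\to EG_x$. Put
 \[
  V=\{t_x>0,\ \beta_x\in O\},\qquad
  L=\{t_x=1/2,\ \supp t\subset R_{\ge x},\ \beta_x=*\}.
 \]
 The open sets $V$ cover $e_x$, and $L$ is stratified over $R_{>x}$. To a
 point of $V$ assign its truncation $\xi\in V\cap e_x$ and the number
 $r=1-t_{\le x}\in[0,1)$. If $r>0$, assign also a point $\ell\in L$: for $y>x$
 replace $t_y$ by $t_y/2r$, replace $m_{xy}=[\zeta(\beta_x),f]$ by
 $[\eta_*,f]$, and keep the other coordinates indexed by $R_{>x}$. Regarding
 $r$ as the distance from the apex, we obtain a continuous map over $R$ from
 $V$ to the product of $V\cap e_x$ with the teardrop cone on $L$.

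 Its inverse has weights $(1-r)t(\xi)+2r\,t(\ell)|_{R_{>x}}$, and has
 $m_{wy}=m_{xy}m_{wx}$ for $w<x<y$. The weights are continuous at $r=0$,
 because the second summand has norm $r$. Coordinates involving an index $y>x$
 are defined only where $r>0$, and the remaining ones are those of $\xi$. So
 the inverse is continuous.
\end{proof}

Let $x<y$. Given $\xi\in e_x$, a lift $\eta$ of $\beta_x(\xi)$, $f\in F_{xy}$
and $s\in I$, let $J(\xi,\eta,f,s)\in X$ be the point with weights
$(1-s)t(\xi)+s\mathbf{1}_y$ whose other coordinates are generated by those of
$\xi$ and by $m_{xy}=[\eta,f]$. Coordinates at indices of weight zero are
forgotten.

\begin{lemma}
 \label{lem:key2}
 Let $\sigma$ be an exit simplex with $\sigma(v)\in e_x$, let $K$ be starred,
 and choose a lift $\eta_0:K^\circ\to EG_x$ of $\beta_x\sigma$. Then
 \[
  \kappa:F_{xy}\longrightarrow\Gamma_y(K),\qquad
  \kappa(f)(w,s)=J(\sigma(w),\eta_0(w),f,s)\quad(s>0),
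 \]
 is a weak equivalence.
\end{lemma}

\begin{proof}
 The lift exists because $K^\circ$ is contractible and metrizable. The formula
 is continuous at $K$, since the weights converge to those of $\sigma$ and the
 other coordinates indexed by $R_{\le x}$ are those of $\sigma(w)$.

 We use Lemma \ref{lem:recognition}. Choose a local section
 $\zeta:O\to EG_x$ through $\eta_0(v)$. Let $\Omega$ consist of the pairs
 $(\gamma,s)$ such that $t_x>0$ and $\beta_x\in O$ at $\gamma(v,s)$. Define
 $\rho(\gamma,s)$ by the equation $m_{xy}=[\zeta(\beta_x),\rho(\gamma,s)]$ at
 that point. The first condition holds by the tube lemma. The second holds
 because $\rho(\kappa f,s)=f$ for $0<s<1$.

 Let $\gamma$ be a family of collars parametrized by a sphere $Q$. After a
 homotopy of the form \eqref{eq:shrink}, we have $t_x\gamma>0$ over $K^\circ$.
 Then $\xi=\tau_x\gamma$ is a family in $\Gamma_x(K)$. By homotopy lifting,
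 $\beta_x\xi$ has a lift $\eta(q,w,s)$, defined for $w\in K^\circ$, with
 $\eta(q,w,0)=\eta_0(w)$. Define $f:Q\times K^+\to F_{xy}$ by
 $m_{xy}\gamma=[\eta,f]$. The support of $J(\xi,\eta,f,s)$ is contained in that
 of $\gamma$, so linear interpolation of the weights deforms $\gamma$ into
 $J(\xi,\eta,f,s)$. Follow this by
 \[
  J\bigl(\xi(q,w,(1-\theta)s),\ \eta(q,w,(1-\theta)s),\
  f(q,(1-\theta)z+\theta o),\ s\bigr),\qquad z=(w,s),
 \]
 which ends at $\kappa(f(q,o))$. Both homotopies map $K^+$ into $e_y$. They
 extend continuously by $\sigma$, because their weights converge to those of
 $\sigma$ and their other coordinates indexed by $R_{\le x}$ come from $\xi$.
 This verifies the third condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
 By Lemma \ref{lem:key2} and Proposition \ref{prop:criterion}, $\Exit(X)$ is a
 quasi-category. We construct a map $j:N(C)\to W(X)$.

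 Let $x_0\to\dots\to x_n$ be a chain with composites $u_{ik}:x_i\to x_k$, and
 let $a\in\Delta^n$. If $x_i=x_k$, put $u_{ki}=u_{ik}^{-1}$. Set
 $t_x=\sum_{x_i=x}a_i$. For each $x$ with $t_x>0$, choose an index $i(x)$ with
 $x_{i(x)}=x$, and put
 \[
  \eta_x=\bigl((u_{i(x)k})_{x_k=x};\,(a_k/t_x)_{x_k=x}\bigr)\in EG_x,\qquad
  m_{xy}=[\eta_x,\eta_y,u_{i(x)i(y)}].
 \]
 Let $\beta_x$ be the image of $\eta_x$. By the relation defining $M_{xy}$, the
 point $(t,\beta,m)$ does not depend on the indices chosen. So these maps
 $N_n(C)\times\Delta^n\to X$ are compatible with simplicial operators. They are
 continuous, and they define $j$.

 We check the conditions of Lemma \ref{lem:Segal}. The strata
 $e_x\simeq BG_x$ are path connected. On endomorphisms, $j$ is the usual weak
 equivalence $G_x\to\Omega BG_x\simeq\Omega e_x$. For $x<y$, take
 $\sigma=j(x)$ and $\eta_0=\eta_*$ in Lemma \ref{lem:key2}. Then $\kappa$ is a
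 weak equivalence from the bundle $F_{xy}\to BG_y$ to the endpoint fibration
 $\Gamma_y(v)\to e_y$, covering the equivalence $BG_y\subset e_y$. It is
 therefore a weak equivalence on the fibers over $*$. That map of fibers is $j$
 on $C(x,y)$. Hence $\mathcal{C}\simeq\Exit(X)$ over $R$.

 Finally, compose the stratification with $R\to P$. This map is strictly
 increasing, so the charts of Lemma \ref{lem:teardrop} are conical over $P$.
 Each stratum over $P$ is a topological disjoint union of strata over $R$, so
 the exit simplices are unchanged.
\end{proof}

\section{Concluding Remarks}
\label{remarks}

\begin{itemize}
 \item A small $\infty$-category is equivalent to $\Exit(X)$ for a tame CNSSS
       $X$ if and only if all its endomorphism spaces are contractible. One
       direction is Theorem \ref{thm:tame}. For the other, take a top-enriched
       model with one object in each equivalence class. Distinct objects cannot
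       have morphisms in both directions, so discarding the nonidentity
       endomorphisms leaves an equivalent acyclic subcategory. Theorem
       \ref{thm:BC} applies to it.

 \item The choice of cone matters in Theorem \ref{thm:BC}(2). If $C$ has two
       objects $0<1$ and $C(0,1)$ is infinite and discrete, then the point
       $e_0\subset BC$ has no countable neighborhood base, and so it has no
       teardrop chart. This is the reason for the coarser topology in Theorem
       \ref{thm:realize}.

 \item Theorem \ref{thm:counter} shows that neither (T1) nor (T2) can be
       deleted from Theorem \ref{thm:tame}. We do not claim that every CNSSS
       with $\Exit(X)\simeq C(X)$ is tame.
\end{itemize}

\end{document}
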